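# The alcove walk formula for SSV polynomials by direct verification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saied proved an alcove walk formula for the metaplectic Macdonald polynomials of Sahi, Stokman and Venkateswaran. We give a short proof that starts from the explicit formulas for the operators and uses no Hecke algebra theory. The sums over walks, as functions of the starting alcove, satisfy three relations that imply the eigenvalue equations. These relations hold for walks with no steps and are preserved when a step is added. The existence and uniqueness of the polynomials and the braid relations, which the known proof takes as input, follow as consequences.

## 1. Background and what is new

Sahi, Stokman and Venkateswaran [SSV1] introduced Laurent polynomials $E_\mu$, for $\mu\in\mathbb Z^r$, that depend on a positive integer $n$. For $n=1$ they are the nonsymmetric Macdonald polynomials of $GL_r$, which Ram and Yip [RY] expanded as sums over alcove walks. Saied [S, Theorem A] extended this expansion to all $n$. His proof is the only one I know for general $n$. It rests on four ingredients:

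1. The theorem of [SSV1] that the metaplectic operators represent the double affine Hecke algebra. The hard part is the braid relations.
2. The existence and uniqueness of $E_\mu$, for which he refers to [SSV1, SSV2].
3. The intertwiners of Knop, Sahi and Cherednik, including the affine one supplied by Cherednik's duality theorem, and their action through an Ore localization.
4. The expansion of a product of intertwiners [RY, Theorem 2.2].

Later treatments of the Ram–Yip formula and its Koornwinder analogue [OS, GR, CGR] also go through the double affine Hecke algebra and its intertwiners. This includes the self-contained account of Guo and Ram [GR] for $GL_r$ and $n=1$.

**What is new.** We prove Saied's theorem in full, for every reduced word and with the exact normalization, without any of 1–4. Two elementary identities for a single operator $T_i$ suffice. We use no braid relation and no commutation relation involving the Cherednik operators $Y_i$. The affine reflection $s_0$ is treated exactly like the others. The only facts quoted are textbook facts about permutations and alcoves [H, Chapters 1 and 4]. Like Saied's theorem, the argument is specific to $GL_r$.

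**Credit.** Recognizing an eigenfunction from exchange relations and a cyclic relation is an idea from the theory of the quantum Knizhnik–Zamolodchikov equation [KT]. Borodin and Wheeler [BW] apply it, for $n=1$, to a vertex model whose exchange relations come from the Yang–Baxter equation. Our Lemma 3 is their criterion. The recursion (8) below is the one that generates alcove walks; for $n=1$, [GR] derives it from intertwiners as the "step-by-step recursion". Our contribution is Lemma 5, which shows directly that this recursion preserves a periodic form of the relations.

## 2. The theorem

### The polynomials

Fix $r\ge2$ and $n\ge1$. Let $K$ be a field with nonzero elements $k$ and $G_d$ ($d\in\mathbb Z$) such that
$$G_0=k,\qquad G_{d+n}=G_d,\qquad G_dG_{-d}=1\ \text{ if } n\nmid d.$$
This includes the generic parameters of [S]. Let $q$ be an indeterminate, and put $h=k-k^{-1}$ and $V=K(q)[x_1^{\pm1},\dots,x_r^{\pm1}]$.

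For $1\le i<r$, let $s_i$ exchange coordinates $i$ and $i+1$. Define linear operators on $V$ by
$$T_ix^\nu=h\,\frac{1-\xi^{-\lfloor d/n\rfloor}}{1-\xi}\,x^\nu+G_d\,x^{s_i\nu},\qquad\text{where } d=\nu_i-\nu_{i+1},\quad \xi=\frac{x_i^n}{x_{i+1}^n},\tag{1}$$
$$\omega x^\nu=q^{-\nu_r}x^{(\nu_r,\nu_1,\dots,\nu_{r-1})},\qquad Y_i=T_{i-1}^{-1}\cdots T_1^{-1}\,\omega\,T_{r-1}\cdots T_i\quad(1\le i\le r).$$
Lemma 1 shows that $T_i$ is invertible.

Put $\sigma(d)=k^{-1}$ if $d$ is a positive multiple of $n$, and $\sigma(d)=G_d$ otherwise. Directly from this definition,
$$\sigma(d)\sigma(n-d)=1\ \text{ for all } d,\qquad \sigma(d+n)=\sigma(d)\ \text{ for } d\ne0.\tag{2}$$
For $\mu\in\mathbb Z^r$ and $1\le i\le r$, put
$$y_i(\mu)=q^{-\mu_i}\prod_{1\le b<i}\sigma(\mu_b-\mu_i)^{-1}\prod_{i<b\le r}\sigma(\mu_i-\mu_b).\tag{3}$$
The *SSV polynomial* $E_\mu\in V$ is specified by two conditions: $Y_iE_\mu=y_i(\mu)E_\mu$ for all $i$, and the coefficient of $x^\mu$ is $1$. We do not assume that it exists or is unique.

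### The walks

Let $W$ be the affine Weyl group. It consists of the maps $v=\tau(\nu)u:t\mapsto \nu+ut$ of $\mathbb R^r$, where $u\in S_r$, $\nu\in\mathbb Z^r$ and $\sum\nu_i=0$. It is generated by $s_1,\dots,s_{r-1}$ and
$$s_0:t\mapsto(t_r+1,t_2,\dots,t_{r-1},t_1-1).$$
It acts on $\mathbb Z^r$ by $v\cdot\mu=n\,v(\mu/n)=n\nu+u\mu$, and on affine functions by $v*\alpha=\alpha\circ v^{-1}$.

Let $\epsilon_1,\dots,\epsilon_r$ be the coordinate functions and $\delta$ the constant function $1$. The simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $1\le i<r$, and $\alpha_0=\delta+\epsilon_r-\epsilon_1$. The fundamental alcove $\mathcal A$ is the set where they are all positive. For $a<b$, the *positive side* of a hyperplane $t_a-t_b=s$ is $t_a-t_b>s$.

Given $\mu\in\mathbb Z^r$, let $\lambda$ be the unique element of $W\cdot\mu$ with
$$\lambda_1\ge\dots\ge\lambda_r\ge\lambda_1-n.$$
Let $w=s_{i_1}\cdots s_{i_\ell}$ be any shortest word with $w\cdot\lambda=\mu$.

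An *alcove walk* from $u$ is a sequence $p=(v_0,\dots,v_\ell)$ in $W$ with $v_0=u$ and $v_m\in\{v_{m-1}s_{i_m},\,v_{m-1}\}$. Let $\mathcal B(u)$ be the set of these walks, and put $\operatorname{end}(p)=v_\ell$. Step $m$ is a *fold* if $v_m=v_{m-1}$. The fold is *positive* or *negative* according to the side on which $v_{m-1}\mathcal A$ lies of the wall separating it from $v_{m-1}s_{i_m}\mathcal A$. Write $f^\pm(p)$ for the sets of positive and negative folds.

The weights are built from
$$\beta_m=s_{i_\ell}\cdots s_{i_{m+1}}*\alpha_{i_m},\qquad z_m=\gamma(-\beta_m),\qquad \gamma\Big(\sum_i\eta_i\epsilon_i+s\delta\Big)=q^{-sn}\prod_i y_i(\lambda)^{\eta_i},$$
$$\kappa(\tau(\nu)u)=\prod_{a<b,\ u(a)>u(b)}\sigma(\lambda_a-\lambda_b).$$

**Theorem.** *The polynomials $E_\mu$ exist, are unique, and form a basis of $V$. No $z_m$ equals $1$. For $u\in S_r$, let $T_u$ be the product of the $T_i$ along any reduced word for $u$. Then*
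$$\kappa(w)\,T_uE_\mu=\sum_{p\in\mathcal B(u)}\kappa(\operatorname{end}(p))\,x^{\operatorname{end}(p)\cdot\lambda}\prod_{m\in f^+(p)}\frac{k^{-1}-k}{1-z_m}\prod_{m\in f^-(p)}\frac{(k^{-1}-k)z_m}{1-z_m}.\tag{4}$$

The case $u=1$ is Theorem A of [S], in the precise form given in Section 3 there. General $u$ gives Saied's permuted basement formula. The notations correspond as follows.

- He writes $\operatorname{end}(p)=\tau(\mathrm{wt}(p))\phi(p)$, so the exponent in (4) is $n\,\mathrm{wt}(p)+\phi(p)\lambda$.
- He rescales $\eta+s\delta$ to $n\eta+sn^2\delta$, so $z_m$ is his $\gamma(-\beta_m^{(n)};\lambda)$.
- His product of $\sigma$'s along a reduced word for $\phi(p)$ runs over the positive roots that $\phi(p)$ makes negative [H, §1.7], so it equals $\kappa(\operatorname{end}(p))$.

## 3. Preliminaries

Let $X_i$ denote multiplication by $x_i^n$.

**Lemma 1.** *If $d=\nu_i-\nu_{i+1}$ satisfies $0\le d\le n$, then $T_ix^\nu=\sigma(d)x^{s_i\nu}$. Moreover,*
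$$T_i^2=hT_i+1,\qquad T_iX_iT_i=X_{i+1}.$$

*Proof.* The first term of (1) is $0$ for $0\le d<n$ and is $-hx^{s_i\nu}$ for $d=n$. This gives the first claim.

Multiplying $x^\nu$ by $x_i^n$ raises $\lfloor d/n\rfloor$ by one, and multiplying by $x_{i+1}^n$ lowers it by one. Neither changes $G_d$. Since $X_i=\xi X_{i+1}$, formula (1) gives
$$T_iX_i=X_{i+1}(T_i-h),\qquad (T_i-h)X_{i+1}=X_iT_i.$$
Hence $(T_i-h)T_i$ commutes with $X_i$. To see that it is the identity, it therefore suffices to apply it to $x^\nu$ with $0<d\le n$. There $\lfloor -d/n\rfloor=-1$, so
$$(T_i-h)T_ix^\nu=\sigma(d)(T_i-h)x^{s_i\nu}=\sigma(d)G_{-d}\,x^\nu=x^\nu.$$
Finally, $T_iX_iT_i=X_{i+1}(T_i-h)T_i=X_{i+1}$. ∎

From now on, congruences are modulo $r$. Extend the indices to all $a\in\mathbb Z$ by
$$\epsilon_{a+r}=\epsilon_a-\delta,\qquad \mu_{a+r}=\mu_a-n.$$
Then $\alpha_j=\epsilon_j-\epsilon_{j+1}$ for all $0\le j<r$. The group $W$ permutes the functions $\epsilon_a$, so it acts on $\mathbb Z$ by $v*\epsilon_a=\epsilon_{v(a)}$. Explicitly, $s_j$ exchanges $a$ and $a+1$ for every $a\equiv j$ and fixes the other integers. Since $\mu_a=n\epsilon_a(\mu/n)$, we have $(v\cdot\mu)_a=\mu_{v^{-1}(a)}$.

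By (2), $\sigma(\mu_b-\mu_a)^{-1}=\sigma(\mu_a-\mu_{b+r})$. So (3) becomes
$$y_a(\mu)=q^{-\mu_a}\prod_{a<b<a+r}\sigma(\mu_a-\mu_b).\tag{5}$$
We use (5) to define $y_a(\mu)$ for all $a\in\mathbb Z$. Then $y_{a+r}(\mu)=q^ny_a(\mu)$, and so $\gamma(\epsilon_a)=y_a(\lambda)$ for all $a$.

**Lemma 2.** *If $\mu_j\ne\mu_{j+1}$, then $y_a(s_j\cdot\mu)=y_{s_j(a)}(\mu)$ for all $a\in\mathbb Z$.*

*Proof.* Use (5). If $s_j$ fixes $a$, it only permutes the factors. If $a\equiv j$, the two sides agree except that the left has the factor $\sigma(\mu_{a+1}-\mu_a)$ where the right has $\sigma(\mu_{a+1}-\mu_a+n)$. These are equal by (2). The case $a\equiv j+1$ follows by exchanging $\mu$ and $s_j\cdot\mu$. ∎

## 4. Three relations

A *window* is a tuple $\mathbf a=(a_1,\dots,a_r)$ of integers with distinct residues modulo $r$. Its *rotation* is $\mathbf a^\circ=(a_r,a_1,\dots,a_{r-1})$. Call a function $F$ from windows to $V$ a *$\mu$-family* if, for all $\mathbf a$ and $i$,

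$$X_iF(\mathbf a)=F(\dots,a_i-r,\dots),\tag{X}$$
$$T_iF(\mathbf a)=F(\dots,a_{i+1},a_i,\dots)\quad\text{whenever } 0<a_{i+1}-a_i<r,\tag{T}$$
$$\omega F(\mathbf a)=y_{a_r}(\mu)\,F(\mathbf a^\circ).\tag{R}$$

Entries not shown are unchanged.

**Lemma 3.** *If $F$ is a $\mu$-family, then $E=F(1,2,\dots,r)$ satisfies $Y_iE=y_i(\mu)E$ for all $i$.*

*Proof.* By (T), applying $T_{r-1}\cdots T_i$ to $E$ moves the entry $i$ to the end of the window, and applying $T_1\cdots T_{i-1}$ to $E$ moves it to the front. So (R) gives
$$\omega T_{r-1}\cdots T_iE=y_i(\mu)\,T_1\cdots T_{i-1}E.\qquad∎$$

For a window $\mathbf a$, let $\kappa(\mathbf a)$ be the product of $\sigma(\lambda_a-\lambda_b)$ over the pairs $1\le a<b\le r$ for which the entry congruent to $b$ stands to the left of the entry congruent to $a$.

**Lemma 4 (no steps).** *The function $F(\mathbf a)=\kappa(\mathbf a)\,x_1^{\lambda_{a_1}}\cdots x_r^{\lambda_{a_r}}$ is a $\lambda$-family.*

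*Proof.* Relation (X) holds because $\kappa$ depends only on residues.

Replacing adjacent entries $a,b$ by $b,a$ multiplies $\kappa$ by
$$\sigma(\lambda_a-\lambda_{b'}),\qquad\text{where } b'\equiv b \text{ and } a<b'<a+r.\tag{6}$$
To check this we may assume $1\le a,b\le r$. If $a<b$, the factor $\sigma(\lambda_a-\lambda_b)$ is inserted. If $a>b$, the factor $\sigma(\lambda_b-\lambda_a)=\sigma(\lambda_a-\lambda_{b+r})^{-1}$ is removed.

The sequence $(\lambda_a)_{a\in\mathbb Z}$ is weakly decreasing. Thus $0<a_{i+1}-a_i<r$ implies $0\le\lambda_{a_i}-\lambda_{a_{i+1}}\le n$, and (T) follows from (6) and Lemma 1.

For (R), pass from $\mathbf a^\circ$ to $\mathbf a$ by moving $a_r$ to the right past every other entry. By (5) and (6),
$$q^{-\lambda_{a_r}}\kappa(\mathbf a)=y_{a_r}(\lambda)\,\kappa(\mathbf a^\circ),$$
which is (R). ∎

Write $s_j(\mathbf a)=(s_j(a_1),\dots,s_j(a_r))$. Here $s_j$ acts on the values of the entries.

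**Lemma 5 (adding a step).** *Let $F$ be a $\mu$-family, let $0\le j<r$, and suppose $\mu_j\ne\mu_{j+1}$. Then $z=y_{j+1}(\mu)/y_j(\mu)$ is not $1$. Put*
$$c^+=\frac{k^{-1}-k}{1-z},\qquad c^-=\frac{(k^{-1}-k)z}{1-z}.$$
*Let $c(\mathbf a)=c^+$ if the entry congruent to $j$ stands to the left of the entry congruent to $j+1$, and $c(\mathbf a)=c^-$ otherwise. Then*
$$F'(\mathbf a)=F(s_j(\mathbf a))+c(\mathbf a)F(\mathbf a)$$
*is an $(s_j\cdot\mu)$-family.*

*Proof.* We have $z\in q^{\mu_j-\mu_{j+1}}K^\times$, so $z\ne1$. Relation (X) passes to $F'$ because $s_j(a-r)=s_j(a)-r$ and $c$ depends only on residues. Relations (R) and (T) come, respectively, from the two identities
$$c^-=zc^+,\qquad c^-=c^++h.\tag{7}$$

*Relation (R).* Write $a=a_r$ and $y_b=y_b(\mu)$. Relation (R) for $F$ gives
$$\omega F'(\mathbf a)=y_{s_j(a)}F(s_j(\mathbf a^\circ))+y_a\,c(\mathbf a)F(\mathbf a^\circ).$$
By Lemma 2, we must show that this is $y_{s_j(a)}F'(\mathbf a^\circ)$. It suffices that
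$$y_a\,c(\mathbf a)=y_{s_j(a)}\,c(\mathbf a^\circ).$$
This is clear if $s_j$ fixes $a$. If $a\equiv j$, it reads $y_ac^-=y_{a+1}c^+$. If $a\equiv j+1$, it reads $y_ac^+=y_{a-1}c^-$. Both say $c^-=zc^+$, since $y_{b+1}/y_b=z$ for all $b\equiv j$.

*Relation (T).* Assume $0<a_{i+1}-a_i<r$. We display only the entries in positions $i$ and $i+1$.

Suppose first that $s_j$ moves at most one of $a_i,a_{i+1}$. Then exchanging these entries does not change $c$. Also, $s_j(a_{i+1})-s_j(a_i)$ differs from $a_{i+1}-a_i$ by at most $1$ and is not divisible by $r$, so it still lies strictly between $0$ and $r$. Thus (T) holds for each of the two terms of $F'$.

If $s_j$ moves both entries, they are $(b,b+1)$ or $(b+1,b+r)$ for some $b\equiv j$. In the first case put $\varphi=F(b,b+1)$, so that $F(b+1,b)=T_i\varphi$. Then, by Lemma 1 and (7),
$$T_iF'(b,b+1)=T_i(T_i+c^+)\varphi=(1+c^-T_i)\varphi=F'(b+1,b).$$
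The second case follows from the first. By (X) and Lemma 1, the equation just proved says
$$T_iX_i\,F'(b+r,b+1)=X_{i+1}F'(b+1,b+r)=T_iX_i\,T_iF'(b+1,b+r).$$
Cancel the invertible operator $T_iX_i$. ∎

## 5. Proof of the theorem

**The family.** Put $w_m=s_{i_{m+1}}\cdots s_{i_\ell}$, so that $w_\ell=1$ and $w_0=w$. The reflection $s_{i_m}$ does not fix $w_m\cdot\lambda$, since otherwise it could be deleted from the word. So we may start with the family $F_\ell$ of Lemma 4 and apply Lemma 5 with $j=i_\ell,\dots,i_1$ in turn. This gives $(w_m\cdot\lambda)$-families $F_m$. In particular, $F_0$ is a $\mu$-family.

By repeated use of Lemma 2,
$$y_a(w_m\cdot\lambda)=y_{w_m^{-1}(a)}(\lambda)=\gamma(w_m^{-1}*\epsilon_a).$$
So the scalar $z$ used in passing from $F_m$ to $F_{m-1}$ is $\gamma(-w_m^{-1}*\alpha_{i_m})=z_m$, and $z_m\neq1$. Write $c_m^\pm$ for the corresponding coefficients $c^\pm$.

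**Its values are the sums over walks.** To $v\in W$ attach the window $[v]=(v^{-1}(1),\dots,v^{-1}(r))$. Then $[vs_j]=s_j([v])$. The entry of $[v]$ congruent to $a$ is in position $\overline{v(a)}$, where the bar denotes the residue in $\{1,\dots,r\}$. If $v=\tau(\nu)u$ and $1\le a\le r$, this position is $u(a)$. Hence
$$F_\ell[v]=\kappa(v)\,x^{v\cdot\lambda}.$$

The wall between $v\mathcal A$ and $vs_j\mathcal A$ is the zero set of $v*\alpha_j=\epsilon_{v(j)}-\epsilon_{v(j+1)}$, and this function is positive on $v\mathcal A$. So a fold there is positive exactly when $\overline{v(j)}<\overline{v(j+1)}$, which is the condition for $c([v])=c^+$ in Lemma 5. Thus
$$F_{m-1}[v]=F_m[vs_{i_m}]+c_m^\pm\,F_m[v],\tag{8}$$
where the sign is that of a fold at $v$ in step $m$. Expanding (8) for $m=1,\dots,\ell$ shows that $F_0[u]$ is the right side of (4).

**The case $u=1$.** Put $\widetilde E_\mu=\kappa(w)^{-1}F_0[1]$, using any one shortest word for each $\mu$. By Lemma 3, it is a joint eigenvector of the $Y_i$ with eigenvalues $y_i(\mu)$.

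Write $L(\mu)=\ell$. A walk from $1$ that has a fold ends at a product of fewer than $\ell$ generators. Hence $\widetilde E_\mu$ is $x^\mu$ plus a combination of monomials $x^\nu$ with $L(\nu)<L(\mu)$. By induction on $L$, the $\widetilde E_\mu$ span $V$.

Their tuples of eigenvalues are distinct, because $y_i(\mu)\in q^{-\mu_i}K^\times$. So they form a basis, and each spans its joint eigenspace. Therefore $E_\mu$ exists, is unique, and equals $\widetilde E_\mu$. This proves (4) for $u=1$.

**General $u$.** If $u\in S_r$ and $s_iu$ is longer than $u$, where $1\le i<r$, then $u^{-1}(i)<u^{-1}(i+1)$. So (T) gives $T_iF_0[u]=F_0[s_iu]$. Along any reduced word for $u$ we obtain $F_0[u]=T_uF_0[1]=\kappa(w)T_uE_\mu$. ∎

## 6. Two consequences

**The braid relations.** The right side of (4) does not depend on the reduced word for $u$, and the $E_\mu$ span $V$. So the operators $T_1,\dots,T_{r-1}$ satisfy the braid relations. The $Y_i$ commute because they have a common eigenbasis. This reproves these results of [SSV1] for $GL_r$.

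**The symmetric polynomials.** Saied defines $P_\mu=\sum_{u\in S_r}k^{\ell(u)}T_uE_\mu$, where $\ell(u)$ is the length of $u$. Multiplying (4) by $k^{\ell(u)}$ and summing over $u$ gives his alcove walk formula for $P_\mu$ [S, Theorem B].
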